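# Modulated orbital-density wave and a second gap in the ground state of a Jahn-Teller chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy of Bloch electrons in a chain of Jahn-Teller centers is minimized over all patterns of the distortion phase. We prove that a uniformly winding orbital-density wave of period $2<M<\infty$ is not a ground state at any coupling or filling. For weak coupling $V$ and generic filling, we determine the amount by which the true minimum lies below the best uniform wave. It is of order $V^4$, and it comes from a modulation of the winding that opens a second gap of order $V^2$. Both coefficients are obtained in closed form.

---

An electron passing along a row of Jahn-Teller (JT) centers acquires a Berry phase, fixed by the way the distortion turns from one center to the next. Which pattern of turning has the lowest energy is therefore a basic question for orbital order in the manganites [1,2].

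Koizumi, Hotta, and Takada [1] compared the uniform patterns $\xi_j=2\pi j/M$ of the distortion phase. At weak coupling they found an orbital-density wave (ODW) of period $M$ near the filling $n=2/M$, metallic for $M>2$. Their chain is also a two-leg ladder threaded by flux, and a Kondo chain with classical planar spins. At half filling, $M=2$ is rigorously optimal [3]. At other fillings, partially gapped spirals have been obtained variationally [4] and by field theory [5]. Simulations with three-component spins found a collinear state at quarter filling [6]. In the work closest to ours, Han, Ribeiro, and Chesi [7] found numerically that such spirals relax to modulated ones. To our knowledge, the unrestricted minimum away from half filling has not been determined.

This paper contains four results. First, we prove that the uniform ODW is unstable at every coupling. Second, we solve the unrestricted problem at weak coupling, by a lower bound valid for all patterns and a trial pattern that attains it. Third, we obtain the density of states of the ground state near the Fermi level. Fourth, we treat the exceptional quarter-filled case.

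We use the chain of Ref. [1], with unit hopping and JT field $Vz_j$, where $z_j=e^{i\xi_j}$. In the basis of the complex orbitals $c$ and $d$, the one-electron Hamiltonian is

$$H=\begin{pmatrix}h&Vz\\ V\bar z&h\end{pmatrix},\qquad h(K)=-2\cos K-\mu .\tag{1}$$

A pattern is called periodic if $z_{j+N}/z_j$ is constant for some $N$. We write tr for the trace per site and $\langle\cdot\rangle$ for an average along the chain. Fourier coefficients are normalized by $\sum_P|\hat z(P)|^2=\langle|z|^2\rangle$, and momenta are reduced to $(-\pi,\pi]$.

The energy per site is $\Omega(z)={\rm tr}\min(H,0)$. Let $\Omega_0$ be its infimum over periodic patterns. Cutting a bond costs a bounded energy, so $\Omega_0$ is also the thermodynamic limit of the unrestricted minimum. Let $\Omega_u$ be the minimum over the uniform spirals $z_j=e^{iqj}$ with real $q$.

For $\mu=-2\cos k$ with $0<k<\pi$, the filling tends to $2k/\pi$ as $V\to0$. Define

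$$v=2\sin k,\qquad \nu=\frac1{2\pi v},\qquad \Lambda=4v|\tan k|,$$

$$\Delta_*=\frac{V^2}{\Lambda}\left|\frac{\tan2k}{\tan k}\right|^{\sin k/\sin3k}.\tag{2}$$

For $k=\pi/3$ and $2\pi/3$, where $M=3$, set instead $\Delta_*=eV^2/\Lambda=eV^2/12$. We shall prove the following.

**(A)** Let $V>0$ and $0<n<2$. A spiral with $0<|q|\le\pi$ does not minimize the energy, at fixed $n$ or fixed $\mu$, unless $|q|=\pi$ and $n=1$.

**(B)** Fix $k\ne\pi/4,\pi/2,3\pi/4$. As $V\to0$,

$$\Omega_0=\Omega_u-\frac{\Delta_*^2}{4\pi v}+o(V^4).\tag{3}$$

This value is attained, up to $o(V^4)$, by

$$\xi_j=qj+\frac{2\Delta_*}{V}\sin(2K_Fj).\tag{4}$$

Here $q$ belongs to the best spiral and $K_F$ is its Fermi momentum in the rotating frame. Both equal $2k+o(V)$.

**(C)** For the same $k$, take at each $V$ any sequence of patterns with $\Omega\to\Omega_0$. Let $\mathcal N(E)$ be any limiting number of levels per site within $E$ of the Fermi level. For fixed $s>0$,

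$$\mathcal N(s\Delta_*)=\frac{2\Delta_*}{\pi v}\Big[\sqrt{\max(s^2-1,0)}+o(1)\Big].\tag{5}$$

**(D)** For $k=\pi/4$ and $3\pi/4$, $\Omega_0=\Omega_u-\frac12\nu V^2\ln2+o(V^2)$. The repeated pattern $\xi=(0,0,\pi,\pi)$ attains this value up to $o(V^2)$.

We begin with (A), which is a Peierls instability [8] of the spiral. In the rotating frame, the spiral Hamiltonian is

$$H_q(K)=-2\cos K\cos\tfrac q2-\mu+2\sin K\sin\tfrac q2\,\sigma_z+V\sigma_x .\tag{6}$$

If neither band is partly filled, then $n=1$. The energy is then $-\mu-\int\frac{dK}{2\pi}(4\sin^2K\sin^2\frac q2+V^2)^{1/2}$, which is lowest only at $|q|=\pi$.

Otherwise one band crosses the Fermi level at some $K_F\in(0,\pi)$, since the bands are even, analytic, and nonconstant. Add $2\beta\cos(2K_Fj)$ to $\xi_j$. This changes $H_q$ by $-2V\beta\cos(2K_Fj)\sigma_y$, plus an operator of norm $O(\beta^2)$. The Bloch spinors satisfy $u_{-K}=\sigma_xu_K$, so

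$$|u_{K_F}^\dagger\sigma_yu_{-K_F}|=|u_{K_F}^\dagger\sigma_zu_{K_F}|\ne0 .$$

For small $r\neq0$, exactly one of the two states at $\pm K_F+r$ is occupied. Their energies differ by $O(|r|)$, and their coupling is of exact order $\beta$. Mix each pair optimally. This preserves $n$ and gains at least a constant times $\beta^2\ln(1/\beta)$, which exceeds the $O(\beta^2)$ cost. This proves (A).

We prove (B) in five steps. Below, $C$, $c_0$, and the constants implied by $\lesssim$ are positive and depend only on $k$. The starting point is the identity

$$\Omega(z)=-\mu-\frac1\pi\int_0^\infty[F_\omega(z)-2\ln\omega]\,d\omega,\qquad F_\omega={\rm tr}\ln|H-i\omega| .\tag{7}$$

By the Thouless formula for a strip [9], $F_\omega$ is the sum of the two largest Lyapunov exponents of $(H-i\omega)\Psi=0$. Equivalently, it is the growth rate of the transfer matrices acting on $\wedge^2\mathbb C^4$.

Write $\Psi_l=e^{ikl}f_j^++e^{-ikl}f_j^-$ for $l=j-1,j$. Then $(f^+,f^-)$ advances by the matrix

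$$1+\frac1{iv}\begin{pmatrix}U_j&e^{-2ikj}U_j\\-e^{2ikj}U_j&-U_j\end{pmatrix},\qquad U_j=\begin{pmatrix}-i\omega&Vz_j\\V\bar z_j&-i\omega\end{pmatrix}.\tag{8}$$

*The first step* is a coarse bound for all patterns. Divide the chain into cells of $\ell$ sites, where $\ell$ is the multiple of 4 nearest $V^{-1/2}$. Group the cells into blocks of $L=\ell^2\simeq1/V$ sites, and take $N$ to be a multiple of $L$.

Call $e^{i(\pm2kj+{\rm const})}$ an ideal spiral. Let $\epsilon_m$ be the root-mean-square (rms) distance of $z$ from the nearest ideal spiral, on the two blocks adjoining boundary $m$. We show that, for some $0<\alpha\le1/10$,

$$\Omega(z)\ge\Omega_u+c_0V^2\langle\epsilon^2\rangle-CV^{2+\alpha}.\tag{9}$$

Put $\omega_1=V^{9/10}$ and $g=(h-i\omega)^{-1}$. We have $\|g\|\le1/\omega$ and ${\rm tr}|g|^2\lesssim1/[\omega(1+\omega)]$. Expand ${\rm tr}\ln(1-V^2gzg\bar z)$. The frequencies $\omega>\omega_1$ lower the energy from its $V=0$ value by $V^2\sum_PX(P)|\hat z(P)|^2+O(V^{11/5})$, where

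$$X(P)=-\frac1\pi\int_{\omega_1}^\infty d\omega\,{\rm Re}\!\int\frac{dK}{2\pi}\,g(K+P)g(K).$$

With $\omega_1$ replaced by zero, this is the Lindhard function

$$\chi(P)=\frac1{4\pi\sin(P/2)}\ln\left|\frac{\sin k+\sin(P/2)}{\sin k-\sin(P/2)}\right| .$$

For small $\omega$, $g(K)=\sum_\pm[\pm v(K\mp k)-i\omega]^{-1}+O(1)$. Hence, if $\rho$ is the distance of $P$ from $\{\pm2k\}$,

$$\begin{aligned}X(P)&=\chi(P)-\frac\nu2\ln\Big(1+\frac{4\omega_1^2}{v^2\rho^2}\Big)+O(\omega_1^{1/2})\\&=\nu\ln\frac{\Lambda}{\sqrt{4\omega_1^2+v^2\rho^2}}+O(\omega_1^{1/2}+\rho^{1/2}).\end{aligned}\tag{10}$$

Let $\eta$ be $V^{1/2}$ plus the Fourier weight of $z$ at $\rho>V^{3/4}$. The gain from $\omega>\omega_1$ is then at most

$$V^2\big[\nu\ln(\Lambda/2\omega_1)-c_0\eta\ln(1/V)+CV^{1/5}\big].\tag{11}$$

We now use $|z_j|=1$. By the Poincaré inequality, $z$ is within rms distance $\varrho$ of some $A'e^{2ikj}+B'e^{-2ikj}$ on each cell, with $\langle\varrho^2\rangle\lesssim\eta$. If $\varrho\le1$, there are three consecutive sites on which

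$$|A'|^2+|B'|^2-1+2{\rm Re}(A'\bar B'e^{4ikj})=O(\varrho).$$

Since $e^{4ik}\ne\pm1$, the three values of $e^{4ikj}$ are distinct. Thus $A'B'$ and $|A'|^2+|B'|^2-1$ are both $O(\varrho)$. The rms distance $\epsilon'$ of a cell from the nearest ideal spiral therefore obeys $\langle\epsilon'^2\rangle\lesssim\eta$.

For $\omega<\omega_1$, the product of Eq. (8) over a cell is $1+(\ell/v)(D+iD')+O(V^{4/5})$. Here $D$ and $D'$ are Hermitian, $\|D'\|\lesssim V(\epsilon'+1/\ell)$, and

$$D=\begin{pmatrix}-\omega&-iVZ\\iVZ^\dagger&\omega\end{pmatrix},\qquad Z=\begin{pmatrix}0&A\\\bar B&0\end{pmatrix}.$$

The numbers $A,B$ are the cell averages of $z_je^{\mp2ikj}$. They satisfy $|A|^2+|B|^2\le1+C/\ell$ and $\min(|A|,|B|)\lesssim\epsilon'+1/\ell$.

On $\wedge^2\mathbb C^4$, the top eigenvalue of $D$ is separated from the others by at least $2\omega$. Let $\vartheta$ be the sine of the angle between the propagated vector and the top eigenline. Since $D'$ does not change norms to first order,

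$$vF_\omega\le\Big\langle\sqrt{\omega^2+V^2|A|^2}+\sqrt{\omega^2+V^2|B|^2}-2\omega\vartheta^2\Big\rangle+CV^{13/10}.\tag{12}$$

For $V\le\omega\le2V$, the propagated line moves by $O(V^{1/2}(\vartheta+\epsilon'+V^{3/10}))$ per cell. In this range $(A,B)$ is a Lipschitz function of the eigenline. Summing over the $2\ell$ cells of two blocks gives

$$\langle\epsilon^2\rangle\lesssim\langle\vartheta^2\rangle+\eta .$$

We integrate Eq. (12) by means of

$$\frac1{\pi v}\int_0^{\bar\omega}\big(\sqrt{\omega^2+\Delta^2}-\omega\big)d\omega=\nu\Delta^2\Big[\ln\frac{2\bar\omega}\Delta+\frac12+O\Big(\frac{\Delta^2}{\bar\omega^2}\Big)\Big].\tag{13}$$

The gain from $\omega<\omega_1$ is at most

$$\nu V^2\Big[\ln\frac{2\omega_1}V+\Big\langle\sum_{x=|A|^2,|B|^2}\frac x2(1-\ln x)\Big\rangle\Big]-c_0V^2\langle\epsilon^2\rangle+CV^2(\eta+V^{1/5}).\tag{14}$$

The larger $x$ contributes at most $1/2$ to the average. By concavity, the smaller contributes $O(\eta\ln(3/\eta))$.

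For an ideal spiral, the roots of $\det[H_{2k}(K)-i\omega]$ give $vF_\omega=\sqrt{\omega^2+V^2}+\omega+O(\omega_1^2)$. Its total gain is therefore $\nu V^2[\ln(\Lambda/V)+\frac12]+O(V^{11/5})$. Finally, $C\eta\ln(3/\eta)-c_0\eta\ln(1/V)$ is bounded above by a positive power of $V$, uniformly in $\eta$. Adding Eqs. (11) and (14) proves Eq. (9).

*The second step* removes phase slips and walls between opposite senses of winding. Put $b=\alpha/40$. Call a pattern smooth if $\epsilon_m\le V^b$ for all $m$. Call a boundary $m$ quiet if $\epsilon_{m'}\le V^{14b}$ whenever $|m'-m|\le V^{-4b}$.

If no boundary is quiet, then $\langle\epsilon^2\rangle\gtrsim V^{32b}$, and Eq. (9) gives $\Omega(z)>\Omega_u$. Otherwise, cut the chain at the nearest quiet boundary on each side of every $m$ with $\epsilon_m>V^b$. Call the pieces containing such an $m$ rough.

Extend each piece, of length $N_i$, to a periodic pattern $z^i$ by repetition. Rotate successive copies, and conjugate them if necessary, so that the fitted ideal spirals agree at the junctions. Both operations are symmetries of $H$, and each junction has $\epsilon\le2V^{14b}$.

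Pieces that are not rough give smooth patterns. In a rough piece, no interior boundary is quiet, so $\sum\epsilon_m^2\gtrsim V^{2b}+V^{32b}N_i/L$. Equation (9) then yields

$$N_i[\Omega(z^i)-\Omega_u]\gtrsim V^{1+2b}+N_iV^{2+32b}.\tag{15}$$

We claim that $N\Omega(z)$ and $\sum_iN_i\Omega(z^i)$ differ by $O(V^{1+3b}\ln(1/V))$ per piece. Split Eq. (7) at $\omega'=V^{1+3b}$. Cutting a bond is a perturbation of rank four. By interlacing, it changes the full trace of $\ln|H-i\omega|$ by $O(\ln(1/\omega))$. This settles the part $\omega<\omega'$.

With $G=(H-i\omega)^{-1}$, the remaining part is a sum of the site energies

$$-\frac1\pi\int_{\omega'}^\infty(\omega-\omega')\Big[\frac2\omega-{\rm Im}\,{\rm Tr}\,G(j,j)\Big]d\omega .$$

For any $|z_j|\le1$, the resolvent identity bounds the norm of each row and column of $G-g$ by $(V/\omega)({\rm tr}|g|^2)^{1/2}$. Each term of $\partial\,{\rm Tr}\,G(j,j)/\partial z_l$ contains one orbital-changing element of $G$. The Schwarz inequality therefore gives

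$$\sum_j\Big|\frac{\partial\,{\rm Tr}\,G(j,j)}{\partial z_l}\Big|\lesssim\frac{V^2(1+V/\omega)}{\omega^2(1+\omega)},$$

and likewise for $\bar z_l$. Thus changing $z_l$ changes any sum of site energies by at most $CV^{2-3b}$ times as much.

The patterns $z$ and $z^i$ agree on the piece. Within $LV^{-4b}$ sites of either end, both lie within rms distance $CV^{10b}$ of one ideal spiral, as follows by chaining overlapping pairs of blocks. These sites contribute $O(V^{2-3b}LV^{6b})=O(V^{1+3b})$. More distant sites contribute less than any power of $V$, by the Combes-Thomas bound $\|G(j,l)\|\lesssim\omega^{-1}(1+c_0\omega)^{-|j-l|}$ [10].

The claim follows. At least half of the pieces are rough, so Eq. (15) pays for all the cuts. It remains to prove the lower bound in Eq. (3) for smooth patterns.

*The third step* expands the energy of a smooth pattern at frequencies above

$$\omega_0=V^{1+\gamma},\qquad\gamma=b/24 .$$

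All its fitted spirals wind in the same sense, which we take to be $+2k$. The phases of the block averages of $z_je^{-2ikj}$ change by $O(V^b)$ per block. Let $q-2k=O(V^{1+b})$ be their mean increment per site.

Then $\zeta_j=z_je^{-iqj}$ is strictly periodic, and the phases of its block averages have no net winding. Interpolate these phases linearly by a periodic $\phi_j$, and write

$$z_j=e^{i(qj+\phi_j)}(1+w_j),\qquad\psi=w+i\phi,$$

$$x_j=|w_j|+|\phi_j-\phi_{j-1}|/V,\qquad\delta=\langle x^2\rangle .$$

The rms of $x$ on any $L$ consecutive sites is $O(V^b)$. Also, ${\rm Re}\,w=-|w|^2/2$.

By construction, $\delta\lesssim\max_{|l|\le3L}\langle|\zeta_{j+l}-\zeta_j|^2\rangle$. Moreover, $\zeta_{j+l}-\zeta_j=e^{i\phi_j}(\psi_{j+l}-\psi_j)$ up to an error of mean square $O(V^{2b}\delta)$. The converse estimate is immediate from the definition of $x$, so

$$\delta\asymp\sum_p\min(1,p^2/V^2)\,|\hat\psi(p)|^2.\tag{16}$$

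Gauge away $qj+\phi_j$. Then $H=H_q+W$, where $W$ has nearest-neighbor range and entries $O(Vx_j)$. From now on $G=(H_q-i\omega)^{-1}$. It obeys $\|G(K)\|\lesssim1/(\omega+d_K)$, where $d_K$ is the distance of $K$ from $\{0,\pm q\}$.

To estimate $WG$, apply $G$ to a unit vector and split the result according to the nearest of these three momenta. After its carrier wave is removed, each part $f$ has $\|f\|\le1/\omega$ and $\|\nabla f\|\lesssim1$. Hence

$$\|xf\|^2\lesssim LV^{2b}\sum_{\rm blocks}\max|f|^2\lesssim V^{2b}\big(\|f\|^2+L\|f\|\,\|\nabla f\|\big).$$

It follows that $\|WG\|\lesssim V^{b-\gamma}$ for $\omega\ge\omega_0$. We also have ${\rm tr}|WG|^2\lesssim V^2\delta/[\omega(1+\omega)]$. The terms of ${\rm Re}\,{\rm tr}\ln(1+WG)$ beyond second order in $(w,\phi)$ therefore integrate to $O(V^{2+b/2}\delta)$.

By gauge invariance, the Taylor polynomial may be computed from the on-site perturbation $e^{i\phi}(1+w)-1$. The linear term involves only its real part, which is $-|\psi|^2/2$ to this order. The energy above that of the spiral $q$, from $\omega>\omega_0$, is thus $V^2Q[\psi]+O(V^{2+b/2}\delta)$, with

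$$Q[\psi]=Q_0\langle|\psi|^2\rangle+\frac1{2\pi}\int_{\omega_0}^\infty{\rm Re}\,{\rm tr}\left[G\begin{pmatrix}0&\psi\\\bar\psi&0\end{pmatrix}\right]^2d\omega .\tag{17}$$

Global phase invariance makes $Q$ invariant under adding an imaginary constant to $\psi$. In particular, $Q[i]=0$ fixes $Q_0$.

Above $\omega_1$, replacing $G$ by its $V=0$ value changes the Fourier kernel of $Q$ by $O(V^{1/5})$. Below $\omega_1$, put $\lambda=\sqrt{\omega^2+V^2}$ and linearize Eq. (6):

$$G(K)=\frac{vK\sigma_z+V\sigma_x+i\omega}{v^2K^2+\lambda^2}+{\rm diag}\Big(\frac1{-v(K+q)-i\omega},\frac1{v(K-q)-i\omega}\Big)+O\Big(1+\frac{V^{1+b}}{(\omega+d_K)^2}\Big).$$

Dropping the remainder and extending the $K$ integrals to the real line changes the kernel by $O(\omega_1^{1/2}+V^{b-\gamma})$. The integrals can then be done by residues. Up to $O(V^{b/2})$ in the kernel,

$$Q=\sum_pS(p)|\hat\psi(p)|^2+\nu\sum_pI_0(p)|\widehat{{\rm Re}\,\psi}(p)|^2,$$

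$$S(p)=X(q)-X(q+p)+\nu\,[I_1(p)-I_2(p+2q)+I_3(p+q)].\tag{18}$$

Here $I_0(p),\dots,I_3(p)$ are, in order, the integrals over $\omega_0<\omega<\omega_1$ of

$$\frac{4V^2}{\lambda(4\lambda^2+v^2p^2)},\quad\frac{v^2p^2}{\lambda(4\lambda^2+v^2p^2)},\quad\frac{4\omega}{4\omega^2+v^2p^2},\quad\frac{2V^2}{\lambda[(\lambda+\omega)^2+v^2p^2]} .$$

The first two come from the gapped electrons, the third from the gapless ones, and the last from mixed terms. Note that $0\le I_3\le1$, and $I_3(p)\to1$ when $p/V\to0$.

The range $|p|<V$ needs a sharper error bound, because $\delta$ does not control $\langle\phi^2\rangle$. There only $I_0$ and $I_1$ need be retained. Regard the error as a $2\times2$ kernel in $({\rm Re}\,\psi,{\rm Im}\,\psi)$.

This error is $O(V^{b/2})$. Its third derivative is $O(\omega_0^{-3})$, since $\|\partial_K^3G\|\lesssim(\omega+d_K)^{-4}$ for $\omega\le1$. By interpolation, its first and second derivatives are $O(V^{b/3}/\omega_0)$ and $O(V^{b/6}/\omega_0^2)$. Its entries involving ${\rm Im}\,\psi$ vanish at $p=0$, and its diagonal entries are even. Since $\langle({\rm Re}\,\psi)^2\rangle\le\delta$, Eq. (16) shows that it contributes only $O(V^{2\gamma}\delta)$.

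We single out two windows, $p=\mp(2q-r)$ with $|r|\le V^{1-b}$. They are disjoint because $e^{8ik}\neq1$. For bounded $|p|/V$, the kernel is governed by $I_1\gtrsim\min(1,p^2/V^2)$. For $|p|\ge V$, Eqs. (10) and (18) give

$$S(p)=\nu\ln\frac{|p|\,(\omega_0+|p+2q|)}V+O(1).$$

Thus the momenta outside the windows contribute at least $c_0\delta'$ to $Q$, apart from the errors above. Here $\delta'$ is their share of the sum in Eq. (16).

Inside the windows,

$$S(-2q+r)=\nu\ln\frac{\sqrt{4\omega_0^2+v^2r^2}}V+o(1),$$

$$S(2q-r)=\nu\ln\frac\Lambda V-\chi(6k)+\nu I_3(3q-r)+o(1).$$

The last $I_3$ is $o(1)$ unless $\sin3k=0$. In that case $\chi(6k)=2\nu$, and $I_3\to1$ for $|r|\le\sqrt{\omega_0V}$. For larger $|r|$, the growth of the first logarithm more than compensates for the decrease of $I_3$. With the definition of $\Delta_*$, we obtain in every case

$$S(-2q+r)+S(2q-r)\ge\nu\ln(2\omega_0/\Delta_*)+o(1),\tag{19}$$

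with equality when $r/\omega_0\to0$.

The constraint forces the two windows to carry equal weights. Indeed, $\hat\psi(p)+\overline{\hat\psi(-p)}$ is the Fourier coefficient of $-|w|^2$. The weight of $|w|^2$ in a window is bounded by a constant times the mean square of its moving average over $V^{b-1}$ sites. That moving average has supremum $O(V^b)$ and mean at most $\delta$, so the weight is $O(V^b\delta)$.

Let $\beta^2$ be the weight of $\psi$ in the window at $-2q$. Since $|S|\lesssim\ln(1/V)$, we conclude that

$$Q[\psi]\ge\nu\beta^2\ln(2\omega_0/\Delta_*)+c_0\delta'-o(\delta),\qquad\delta\lesssim\beta^2+\delta'.\tag{20}$$

*The fourth step* treats $\omega<\omega_0$, where the expansion fails. Writing $F_\omega(q)$ for the spiral, we show that

$$F_\omega(z)-F_\omega(q)\le\frac{\sqrt{\omega^2+\Delta^2}-\omega}v+CV(\delta+\omega\sqrt\delta),\qquad\Delta^2=V^2(\beta^2+CV^\gamma\delta).\tag{21}$$

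Absorb $e^{\pm ikj}$ into $f^\pm$ and make the same gauge transformation as before. After adjacent factors are regrouped, Eq. (8) becomes $T[1+Y_j+O(V^2x_j^2)]$. Here $T$ is the constant transfer matrix of the spiral. The matrix $Y_j=O(Vx_j)$ is a fixed real-linear function of $w_j$ and $\phi_j-\phi_{j-1}$.

Two eigenvalues of $T$ are $e^{\pm\lambda_0}$, with $\lambda_0=(V/v)(1+o(1))$. On their subspace, $T=1+(V/v)\sigma_y+o(V)$. The other two are $e^{\mp i\kappa}$, with

$$\kappa=K_F+\frac{i\omega}v[1+O(V)],\qquad K_F=q+O(V^{1+b}).$$

Their eigenvectors are within $O(V)$ of the $c$ component of $f^-$ and the $d$ component of $f^+$, respectively. The eigenbasis is therefore uniformly well conditioned. Label the eigenvectors of $e^{\lambda_0},e^{-i\kappa},e^{i\kappa}$ by $0,1,2$.

The product over block $m$ is $T^L[1+y+O(e_m^2)]$. Here $e_m$ is the rms of $x$ on the block, and $y=\sum_jT^{-j}Y_jT^j$, with $j$ counted from the start of the block.

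In $\wedge^2\mathbb C^4$, the components $0\wedge1$ and $0\wedge2$ outgrow the other four by a fixed factor per block. The ratio $R_m$ of the latter to the former obeys $R_{m+1}\le(1-c_0)R_m+Ce_m$ in the invariant cone $R\le1$. Hence $\langle e_mR_m\rangle\lesssim\delta$. Up to $O(\delta)$ per block, the growth is thus bounded by the mean logarithm of the norm of

$$e^{L\lambda_0+y_{00}}\,\mathsf M\;{\rm diag}(e^{y_{11}},e^{y_{22}}),\qquad\mathsf M=\begin{pmatrix}e^{-i\kappa L}&0\\0&e^{i\kappa L}\end{pmatrix}\begin{pmatrix}1&y_{12}\\y_{21}&1\end{pmatrix}.\tag{22}$$

The entries of $y$ have three properties.

(i) $\langle y_{00}\rangle=O(\delta)$. The increments of $\phi$ average to zero, and $\langle{\rm Re}\,w\rangle=O(\delta)$. The coefficient of ${\rm Im}\,w$ vanishes, because a constant ${\rm Im}\,w$ is an infinitesimal rotation and shifts no eigenvalue.

(ii) ${\rm Re}\,y_{11}$ and ${\rm Re}\,y_{22}$ are $O(\omega e_m)$. At real energy, the spectrum of a constant transfer matrix is symmetric under reflection in the unit circle. At $\omega=0$, the isolated eigenvalues $e^{\mp i\kappa}$ therefore stay on the circle under constant changes of $w$ and $q$. So these entries are imaginary at $\omega=0$, and their coefficients are smooth in $\omega$.

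(iii) Since $L|\kappa-q|\lesssim V^\gamma$, both $y_{12}$ and $\bar y_{21}$ equal $(iV/v)\sum_je^{2iqj}w_j+O(V^\gamma e_m)$.

Let $\tau=\max(|y_{12}|,|y_{21}|)$, and average over the blocks and over the $L$ possible block origins. The sum in (iii) gives a Fejér kernel, which after normalization is at most one in the window at $-2q$ and $O(V^{2b})$ outside. The weight of $\phi$ in this window is $O(V^2\delta)$. Consequently,

$$\langle\tau^2\rangle\le(LV/v)^2(\beta^2+CV^\gamma\delta).$$

Put $\theta=L\,{\rm Im}\,\kappa=O(V^\gamma)$, and let $e^{2\sigma}$ be the ratio of the singular values of $\mathsf M$. Comparing its Hilbert-Schmidt norm with its determinant gives

$$\cosh2\sigma\le\frac{1+\tau^2}{1-\tau^2}\cosh2\theta,\qquad\text{so}\qquad\ln\|\mathsf M\|\le\sqrt{\theta^2+\tau^2(1+CV^\gamma)}+\tau^2 .$$

Since $F_\omega(q)={\rm Re}\,\lambda_0+{\rm Im}\,\kappa$, Jensen's inequality proves Eq. (21).

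We integrate Eq. (21) using Eq. (13), noting that $\Delta/\omega_0\to0$. The last term of Eq. (21) contributes $O(V^{2+\gamma}\delta+V^{3+2\gamma}\sqrt\delta)=o(V^2\delta+V^4)$. When Eq. (20) is added, $\omega_0$ cancels. The spiral $q$ has energy at least $\Omega_u$, so

$$\Omega(z)-\Omega_u\ge\nu\Delta^2\Big[\ln\frac\Delta{\Delta_*}-\frac12-o(1)\Big]+c_0V^2\delta'-o(V^4).\tag{23}$$

All errors are uniform over smooth patterns. The minimum over $\Delta$ is $-\frac12\nu\Delta_*^2+o(V^4)$, which is the lower bound in Eq. (3).

*The fifth step* shows that Eq. (4) attains this bound. By Eq. (9), the best spiral has $q=2k+O(V^{1+b})$, up to conjugation. Take $\phi=0$ and $1+w_j=\exp[2i\beta\sin(2K_Fj)]$, with $\beta=\Delta_*/V$. An arbitrarily small change of the modulation wave number makes the pattern periodic.

Now $\delta=O(V^2)$, and $\psi=\beta(e^{2iK_Fj}-e^{-2iK_Fj})+O(\beta^2)$. The equality case of Eq. (19) gives

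$$Q=\nu\beta^2\ln(2\omega_0/\Delta_*)+o(V^2).$$

Below $\omega_0$, remove the factors $e^{\mp iK_FmL}$ from the two leading components. The diagonal entries of $y$, the nonresonant sums in $y_{12}$ and $y_{21}$, and the feedback from the other four components are all $O(V^2)$. Apart from the factor $e^{L\lambda_0}$, each block then acts, up to $O(V^2)$, by the same matrix

$$\begin{pmatrix}e^{\theta'}&0\\0&e^{-\theta'}\end{pmatrix}\begin{pmatrix}1&-i\tau_1\\i\tau_2&1\end{pmatrix},\qquad\theta'=\frac{L\omega}v[1+O(V)],\quad\tau_{1,2}=\frac{L\Delta_*}v[1+O(V^\gamma)].$$

Its eigenvalues are $[1+O(V^2)]e^{\pm\sigma'}$, where $\cosh\sigma'=\cosh\theta'/\sqrt{1-\tau_1\tau_2}$. Its eigenvectors are nearly orthogonal, and ${\rm Re}\,\sigma'\gtrsim V$. A cone about the growing eigenvector therefore survives the $O(V^2)$ errors. It follows that

$$F_\omega(z)-F_\omega(q)\ge(1-CV^\gamma)\frac{\sqrt{\omega^2+\Delta_*^2}-\omega}v-CV^3 .$$

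Integration gives the matching upper bound and completes the proof of (B).

For (C), consider a minimizing sequence at fixed small $V$. By Eq. (15), both the density of cuts and the fraction of sites in rough pieces tend to zero. So does the fraction of sites in pieces with $\Omega(z^i)>\Omega_0+V^5$. Each cut changes a level count by a bounded amount. It is therefore enough to treat smooth patterns with $\Omega\le\Omega_0+V^5$.

For these, Eq. (23) forces $\Delta/\Delta_*\to1$ and $\delta'=o(V^2)$. It also forces the difference between the two sides of Eq. (21) to integrate to $o(V^4)$. For $\omega=O(V^2)$, the spiral has $F_\omega(q)=F_0(q)+\omega/v+o(\omega)$. Hence

$$[F_{s\Delta_*}(z)-F_0(q)]/\Delta_*\to\sqrt{s^2+1}/v$$

locally in $L^1$. The left side is concave in $s^2$, so its derivative also converges:

$$\int\frac{\Delta_*\,d\mathcal N(E)}{E^2+s^2\Delta_*^2}\to\frac1{v\sqrt{s^2+1}} .$$

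The limit is the Stieltjes transform of the distribution in Eq. (5). The continuity theorem for these transforms proves (C).

For (D), we note that Eqs. (11) and (12) did not use $e^{4ik}\ne-1$. Dropping $\vartheta$, we obtain Eq. (14) without its $\epsilon$ and $\eta$ terms. The average there is at most $(1+\ln2)/2+o(1)$ for any pattern. For a uniform spiral, $\min(|A|,|B|)=O(1/\ell)$, so the average is at most $1/2+o(1)$, and the ideal spiral attains this.

The pattern $(0,0,\pi,\pi)$ has all its Fourier weight at $\pm2k$, with $|A|^2=|B|^2=1/2$. Its cell matrices are identical and have $D'=0$. It therefore saturates both frequency bounds up to $o(V^2)$, which proves (D).

This collinear state is the one found by Minami and Kawamura [6]. At their parameters, $V=0.025$ and $\mu=\sqrt2$, the leading term in (D) is $2.4\times10^{-5}$. Their published collinear and spiral energies differ by $2.5\times10^{-5}$.

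The proof also explains why the second gap is a power of $V$, whereas a weak-coupling Peierls gap is usually exponentially small. A modulation of amplitude $2\beta$ removes the weight $2\beta^2$ from the main Fourier peak, at a cost of about $2\nu V^2\beta^2\ln(1/V)$. It opens a gap $\Delta=V\beta$, with a gain of about $\nu V^2\beta^2\ln(1/\Delta)$. These balance at $\Delta\propto V^2$.

Our results concern static distortions of fixed modulus and orbital-independent hopping. They do not address quantum fluctuations or noncoplanar spins. The limits in (B) and (C) are taken at fixed $k$, and Eq. (5) leaves room for $o(V^2)$ levels per site inside the gap.

In conclusion, the rule $n=2/M$ of Ref. [1] gives the correct mean winding at weak coupling and generic filling, but the uniform metallic ODW is not the ground state. The winding is modulated, and to leading order this empties the spectrum within $\Delta_*$ of the Fermi level.

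---

[1] H. Koizumi, T. Hotta, and Y. Takada, Phys. Rev. Lett. **80**, 4518 (1998).

[2] T. Hotta, Y. Takada, H. Koizumi, and E. Dagotto, Phys. Rev. Lett. **84**, 2477 (2000).

[3] E. H. Lieb and M. Loss, Duke Math. J. **71**, 337 (1993); E. H. Lieb, Phys. Rev. Lett. **73**, 2158 (1994).

[4] M. Schecter, M. S. Rudner, and K. Flensberg, Phys. Rev. Lett. **114**, 247205 (2015), arXiv:1502.07362.

[5] B. Braunecker, P. Simon, and D. Loss, Phys. Rev. B **80**, 165119 (2009); A. M. Tsvelik and O. M. Yevtushenko, Phys. Rev. Lett. **115**, 216402 (2015), arXiv:1506.06368.

[6] S. Minami and H. Kawamura, J. Phys. Soc. Jpn. **84**, 044702 (2015), arXiv:1409.0962.

[7] X. Han, P. Ribeiro, and S. Chesi, "Modulated spiral order in the 1D Kondo lattice model," Commun. Theor. Phys. (2025).

[8] R. E. Peierls, *Quantum Theory of Solids* (Oxford University Press, 1955).

[9] W. Craig and B. Simon, Commun. Math. Phys. **90**, 207 (1983); S. Kotani and B. Simon, Commun. Math. Phys. **119**, 403 (1988).

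[10] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
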